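\documentclass[preprint,10pt,authoryear]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ntwo}[1]{\left\|#1\right\|_{L^2_P}}
\newcommand{\MOM}[2]{\mathrm{MOM}_{#1}\big[#2\big]}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\var}{var}

\begin{document}
\begin{frontmatter}

\title{Learning from median-of-means tests: a short proof}
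\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lecu\'e and Lerasle bounded the error of estimators built by Le Cam's method from regularized median-of-means tests, for data that may be heavy-tailed, non identically distributed and corrupted. We give a short proof of their theorem. The number of blocks on which a function misbehaves is at most the sum of its normalized absolute block deviations. We bound this sum in expectation, over a single bounded set, and apply the bounded difference inequality once, to the number itself. This replaces the three small ball arguments of the original proof, and convexity does the rest. The estimators, the error bounds and the range of the regularization parameter are unchanged. With $K$ blocks, the failure probability drops from $4e^{-K/1008}$ to $e^{-K/63}$. Two hypotheses are stated in the form that the original proof uses, and we show that these corrections are necessary.
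\end{abstract}

\begin{keyword}
robust statistics \sep median-of-means \sep regularization
\MSC[2010] 62G35 \sep 62G08
\end{keyword}
\end{frontmatter}

\section{Introduction}

We wish to estimate $f^*\in\argmin_{f\in F}P(Y-f(X))^2$, where $F$ is a convex class, from $N$ observations that may be heavy-tailed and of which $K_o$ may be arbitrary. Least-squares estimators, penalized or not, are unreliable in this situation. One remedy is to cut the sample into $K$ blocks and to replace empirical means by medians of block means, or MOM for short \citep{NY83,JVV86,AMS99}. Another, due to \citet{LeCam73} and developed by \citet{Birge06}, is to compare functions in pairs and to select one that is beaten only by its neighbours. The tournaments of \citet{LuMe16,LuMe17a} combine pairwise comparisons with MOM.

\citet{LL17} applied Le Cam's construction to regularized MOM tests. Their main result, Theorem~3,\footnote{All numbers and comments refer to the arXiv version of that paper.} bounds the error both in the regularization norm and in $L^2_P$. Its proof has three probabilistic parts: a lower bound on a quadratic process, an upper bound on a multiplier process, and an isometry property. Each follows the small ball method of \citet{Men15}. An indicator is replaced by a Lipschitz function, the mean of this function is controlled by a tail bound, and its fluctuations are controlled by concentration, symmetrization and contraction. The three parts are then assembled through inequalities between quantiles and two homogeneity lemmas.

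The closest later works concern the related minmax MOM estimator. \citet{LL20} analyse it with similar quadratic and multiplier lemmas. \citet{LuMe17b} give a short deterministic analysis, taking the two block estimates from \citet{LuMe16} as input. \citet{Ler19} organizes the theory around small ball bounds for MOM processes and a homogeneity lemma; see also \citet{CLL20}, and \citet{OR23} for trimmed means.

Our proof rests on three observations.
\begin{itemize}
\item The indicator need not be smoothed. The number of bad blocks has bounded differences as it stands, so only its \emph{expectation} is needed. For this, the crude bound $I(|x|>1)\le|x|$ is enough, even with the original constants.
\item The resulting estimate on block means of $|f-f^*|$ is two-sided. It gives the quadratic lower bound and both halves of the isometry property at once, on the same blocks as the multiplier bound. No calculus of quantiles is needed.
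\item On each block the regularized loss is convex. It therefore suffices to work on the intersection of two balls, with fixed thresholds, and no process has to be normalized by $\ntwo{f-f^*}$.
\end{itemize}
The argument is self-contained except for the bounded difference inequality.

The ingredients have precedents. For the mean of a random vector, \citet{Hop20} and \citet{CFB19} apply bounded differences to a semidefinite relaxation of the number of bad blocks, and bound its expectation through a sum of absolute deviations. The first observation carries their idea over to regression. Lemma~\ref{lem:comp} is the classical combination of symmetrization and contraction \citep[Chapters 4 and 6]{LT91}, which we prove in one step. The sparsity equation and the subgradient inequality \eqref{eq:subgrad} are due to \citet{LeMe18}. Rescaling towards $f^*$ is the homogeneity argument of that paper and of the works cited above. What we contribute is the shorter route through these ideas.

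Sections~\ref{sec:setting} to~\ref{sec:construction} recall the framework and the estimators of \citet{LL17}. The results are stated in Section~\ref{sec:main}, where they are compared with the original statements, and proved in Section~\ref{sec:proofs}.

\paragraph{Notation}
We write $[N]=\{1,\dots,N\}$, $a\vee b=\max(a,b)$, and $Qg$ for the integral of $g$ under $Q$. The letters $\sigma,\sigma_i,\eta_k$ denote independent Rademacher signs, independent of everything else. As usual, measurability questions are set aside by assuming that suprema of processes can be computed over countable subsets.

\section{Setting}\label{sec:setting}

Let $(X,Y)$ have distribution $P$ on $\cX\times\R$, with $PY^2<\infty$. Let $F\subset L^2_P$ be a convex class of functions on $\cX$, contained in a linear space $E$ with a norm $\norm{\cdot}$. Put
\[
\ell_f(x,y)=(y-f(x))^2,\qquad f^*\in\argmin_{f\in F}P\ell_f,\qquad \zeta(x,y)=y-f^*(x).
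\]
For $h\in F-f^*$ and $t\in(0,1]$ we have $0\le P(\ell_{f^*+th}-\ell_{f^*})=t^2Ph^2-2tP(\zeta h)$. Dividing by $t$ and letting $t\to0$ gives
\begin{equation}\label{eq:proj}
P(\zeta h)\le0\qquad\text{for all }h\in F-f^*.
\end{equation}

The data are $(X_i,Y_i)_{i\in[N]}$, and $[N]=\cI\cup\cO$ is an unknown, non-random partition. The informative data $(X_i,Y_i)_{i\in\cI}$ are independent, with distributions $P_i$. Nothing is assumed about the $K_o=|\cO|$ outliers.

\section{Learning from tests}\label{sec:tests}

Suppose that the data define a relation ``$g$ beats $f$'' on $F$ such that, of any two functions, at least one beats the other. Let $\cB(f)$ be the set of functions that beat $f$. Then $f\in\cB(f^*)$ or $f^*\in\cB(f)$. Hence, for any symmetric $d:F\times F\to\R_+$ and any $f\in F$,
\begin{equation}\label{eq:lecam}
d(f,f^*)\le\sup_{g\in\cB(f)}d(g,f)\ \vee\sup_{g\in\cB(f^*)}d(g,f^*).
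\end{equation}
Le Cam's estimator minimizes the radius of $\cB(f)$. By \eqref{eq:lecam}, its error is controlled as soon as $\cB(f^*)$ is located.

\section{Construction of the estimators}\label{sec:construction}

\subsection{Median-of-means tests}

Fix disjoint blocks $B_1,\dots,B_K\subset[N]$ of size $m=\lfloor N/K\rfloor$. Let $P_{B_k}g=m^{-1}\sum_{i\in B_k}g(X_i,Y_i)$, and let $\MOM{K}{g}$ be the median of these $K$ numbers. For $\lambda>0$, put $\ell^\lambda_f=\ell_f+\lambda\norm{f}$ and say that $g$ \emph{beats} $f$ when $\MOM{K}{\ell^\lambda_f-\ell^\lambda_g}\ge0$.

For even $K$ we take the midpoint of the two central values, so that \eqref{eq:lecam} applies. Any other convention for which \eqref{eq:lecam} holds would do, including that of \citet{LL17}. Indeed, the only other fact that we use holds for every median: \emph{if more than $K/2$ block means of $g$ lie in an interval, then so does $\MOM{K}{g}$.}

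\subsection{Main assumptions}

There are constants $\theta_r,\theta_0\ge1$ and $\theta_m>0$ such that the following hold for all $i\in\cI$ and $h\in F-f^*$.
\begin{Assumption}\label{a1} $\norm{h}_{L^2_{P_i}}\le\theta_r\ntwo{h}$.\end{Assumption}
\begin{Assumption}\label{a2} $\var_{P_i}(\zeta h)\le\theta_m^2\ntwo{h}^2$.\end{Assumption}
\begin{Assumption}\label{a3} $\ntwo{h}\le\theta_0\norm{h}_{L^1_{P_i}}$.\end{Assumption}

\subsection{Complexity parameters and the link function}

Set
\[
\eps=\frac{3}{331\theta_0^2},\qquad\gamma_Q=\frac1{661\theta_0},\qquad\gamma_M=\frac{\eps}{168},
\]
and let $H(\rho,s)=\{h\in F-f^*:\norm{h}\le\rho,\ \ntwo{h}\le s\}$.

\begin{Definition}
Let $r_Q(\rho)$, respectively $r_M(\rho)$, be the infimum of the $s>0$ such that \eqref{eq:rQ}, respectively \eqref{eq:rM}, holds for every $J\subset\cI$ with $|J|\ge|\cI|/2$:
\begin{align}
\E\sup_{h\in H(\rho,s)}\Big|\sum_{i\in J}\sigma_ih(X_i)\Big|&\le\gamma_Q|J|s,\label{eq:rQ}\\
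\E\sup_{h\in H(\rho,s)}\Big|\sum_{i\in J}\sigma_i(\zeta h)(X_i,Y_i)\Big|&\le\gamma_M|J|s^2.\label{eq:rM}
\end{align}
A \emph{link function} is a continuous non-decreasing $r:\R_+\to\R_+$ with $r\ge r_Q\vee r_M$. We fix one from now on.
\end{Definition}

By convexity of $F$, $H(\rho,s')\subset(s'/s)H(\rho,s)$ when $s'>s$. So \eqref{eq:rQ} and \eqref{eq:rM} persist when $s$ increases, and they hold for all $s>r(\rho)$. Since $H(\rho,r(\rho))\subset H(\rho,s)$ for these $s$, they also hold at $s=r(\rho)$.

\subsection{The estimators}

For $j=1,2$, let $\hat f^{(j)}_{K,\lambda}$ be a minimizer over $F$ of $C^{(j)}_{K,\lambda}$, where
\begin{align*}
C^{(1)}_{K,\lambda}(f)&=\sup_{g\in\cB(f)}\norm{g-f},\\
C^{(2)}_{K,\lambda}(f)&=\inf\Big\{\rho\ge C^{(1)}_{K,\lambda}(f):\sup_{g\in\cB(f)}\MOM{K}{|g-f|}\le85\theta_rr(\rho)\Big\}.
\end{align*}
As $r$ is continuous and non-decreasing, $C^{(2)}_{K,\lambda}(f)\le\rho$ exactly when both inequalities in the braces hold at $\rho$.

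\subsection{The sparsity equation}

A linear form $z$ on $E$ is a subgradient of the norm at $g$ if $\norm{g+u}\ge\norm{g}+z(u)$ for all $u\in E$. This implies $|z(u)|\le\norm{u}$. Let $\Gamma(\rho)$ be the set of all subgradients at points $g\in E$ with $\norm{g-f^*}\le\rho/20$.

\begin{Definition}
The radius $\rho>0$ satisfies the \emph{sparsity equation} if $\sup_{z\in\Gamma(\rho)}z(h)\ge4\rho/5$ for every $h\in H(\rho,r(\rho))$ with $\norm{h}=\rho$.
\end{Definition}

If $z\in\Gamma(\rho)$ is a subgradient at such a point $g$, then
\[
\norm{f^*+h}\ge\norm{g}+z(f^*-g)+z(h)\ge\norm{f^*}-\rho/10+z(h).
\]
The sparsity equation therefore gives
\begin{equation}\label{eq:subgrad}
\norm{f^*+h}-\norm{f^*}\ge7\rho/10\qquad\text{if }h\in H(\rho,r(\rho))\text{ and }\norm{h}=\rho.
\end{equation}

\section{Main results}\label{sec:main}

\subsection{Performance of the estimators}

\begin{Theorem}\label{thm:main}
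Suppose that Assumptions~\ref{a1}, \ref{a2} and~\ref{a3} hold. Let $\rho$ satisfy the sparsity equation and let $K\ge1$ be an integer with
\begin{equation}\label{eq:K}
8K_o\le K\le\frac{N}{84\theta_0^2\theta_r^2},\qquad r^2(\rho)\ge\frac{336\theta_m^2}{\eps^2}\frac KN.
\end{equation}
Suppose also that
\begin{equation}\label{eq:bias}
2(P_i-P)(\zeta h)\le\eps r^2(\rho)\qquad\text{for all }i\in\cI,\ h\in H(\rho,r(\rho)).
\end{equation}
Then, with probability at least $1-e^{-K/63}$, for every $\lambda$ such that
\begin{equation}\label{eq:lambda}
\frac{20\eps}7\frac{r^2(\rho)}\rho<\lambda<\frac{10}{331\theta_0^2}\frac{r^2(\rho)}\rho,
\end{equation}
we have
\[
\big\|\hat f^{(1)}_{K,\lambda}-f^*\big\|\le\rho,\qquad
\big\|\hat f^{(2)}_{K,\lambda}-f^*\big\|\le\rho,\qquad
\big\|\hat f^{(2)}_{K,\lambda}-f^*\big\|_{L^2_P}\le340\theta_0\theta_rr(\rho).
\]
\end{Theorem}

Theorem~3 of \citet{LL17} is the case $\rho=\rho_K$, where $\rho_K$ gives equality in the last condition of \eqref{eq:K}. (Their definition of $\rho_K$ is printed with $\sqrt{K/N}$ in place of $K/N$; both readings satisfy \eqref{eq:K}.) Their link functions are link functions in our sense, because they take a possibly smaller $\gamma_Q$ and an extra supremum over the centre $f^*$. Their condition on $P_i-P$ implies \eqref{eq:bias}. Two further differences are corrections.

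\begin{Remark}\label{rem:corr}
(a) Their statement asks for $K\ge8K_o/7$. Their Lemmas~2--4 need $K\ge K_o/(1-\gamma)$ and are applied with $\gamma=7/8$. This is our condition $K\ge8K_o$.

(b) Their other lower bound on $K$ serves only to get $\rho_K\ge\rho^*$, where $\rho^*$ is the infimum of the solutions of the sparsity equation. They infer that $\rho_K$ is a solution, and we assume this directly. The equation does pass from $\rho_0$ to any $\rho>\rho_0$ when $r(\rho)/\rho$ is non-increasing: multiply $h$ by $\rho_0/\rho$ and use $\Gamma(\rho_0)\subset\Gamma(\rho)$. For a general link function it does not.

Without either correction the statement is false. Let $F$ be the constants in $[-1,1]$, let $\norm{f}=|f|$, and let the informative labels be $\mathcal N(f^*,1)$. Fix a large odd $K$ and let $N\to\infty$. Then $\theta_0=\theta_r=\theta_m=1$ and $r_Q\vee r_M\le a/\sqrt N$ for an absolute constant $a$. Both estimators minimize $(f-\MOM{K}{Y})^2+\lambda|f|$ over $F$. For (a), take $f^*=0$ and $r(\rho)=\rho+a/\sqrt N$. One large outlier in each of $(K+1)/2$ blocks sends the estimators to $1$, while $\rho_K\to0$. For (b), take $f^*=1/2$ and $K_o=0$. Let $r=a/\sqrt N$ on $[0,2a/\sqrt N]$, and let $r$ then rise so fast that $\rho_K=3a/\sqrt N$. The sparsity equation holds vacuously at $2a/\sqrt N$. But $\lambda\gtrsim K/\sqrt N$, so the penalty moves the estimators by much more than $\rho_K$.
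\end{Remark}

\subsection{Adaptive choice of $K$ by Lepski's method}

\citet{LL17} select the number of blocks by the method of \citet{Lep91}. Let $K_2=\lfloor N/(84\theta_0^2\theta_r^2)\rfloor$. For each $L\in[K_2]$, fix $\rho_L>0$ and $\lambda_L$ satisfying \eqref{eq:lambda} with $\rho=\rho_L$. Write $\hat f^{(j)}_L=\hat f^{(j)}_{L,\lambda_L}$ and
\begin{align*}
R^{(1)}_L&=\big\{g\in E:\|g-\hat f_L^{(1)}\|\le\rho_L\big\},\\
R^{(2)}_L&=\big\{g\in F:\|g-\hat f_L^{(2)}\|\le\rho_L,\ \MOM{L}{|g-\hat f_L^{(2)}|}\le28900\theta_0\theta_r^2r(\rho_L)\big\}.
\end{align*}
Let $\hat K^{(j)}$ be the smallest $K$ for which $\bigcap_{L=K}^{K_2}R_L^{(j)}$ is not empty, and let $\hat f^{(j)}_{LE}$ be any point of that intersection.

\begin{Theorem}\label{thm:lepski}
Let $K\in[K_2]$, and suppose that $(L,\rho_L)$ satisfies the hypotheses of Theorem~\ref{thm:main} for all $K\le L\le K_2$. With probability at least $1-65e^{-K/63}$,
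\[
\big\|\hat f^{(j)}_{LE}-f^*\big\|\le2\rho_K\quad(j=1,2),\qquad
\big\|\hat f^{(2)}_{LE}-f^*\big\|_{L^2_P}\le118320\,\theta_0^2\theta_r^2\,r(\rho_K).
\]
\end{Theorem}

This corresponds to Theorem~4 of \citet{LL17}. That statement displays the $L^2_P$ bound $680\theta_0\theta_rr(2\rho_K)$, but its proof ends with $680\cdot340\,\theta_0^2\theta_r^2r(\rho_K)$. It is the latter bound that we recover for their estimator. Remark~\ref{rem:sub} gives a variant that meets the displayed one.

\section{Proofs}\label{sec:proofs}

We use one external result, the bounded difference inequality \citep[Lemma~1.2]{McD89}. If $Z$ is a function of $n$ independent random elements, and changing any one of them changes $Z$ by at most $1$, then $\bP(Z\ge\E Z+x)\le e^{-2x^2/n}$ for all $x>0$.

\subsection{Mean absolute deviation of the block means}

\begin{Lemma}\label{lem:comp}
Let $\xi_1,\dots,\xi_n$ be independent integrable real processes indexed by a set $T$, and let $\phi_1,\dots,\phi_n:\R\to\R$ be $1$-Lipschitz. Then
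\[
\E\sup_{t\in T}\sum_{j=1}^n\big[\phi_j(\xi_j(t))-\E\phi_j(\xi_j(t))\big]\le2\,\E\sup_{t\in T}\sum_{j=1}^n\sigma_j\xi_j(t).
\]
\end{Lemma}

\begin{proof}
By monotone convergence, we may take $T$ finite. We replace the summands on the left by $2\sigma_j\xi_j(t)$ one at a time, conditioning on all the others. It is thus enough to show that, for one process $\xi$ and a deterministic $a:T\to\R$,
\[
\E\max_t\big[a(t)+\phi(\xi(t))-\mu(t)\big]\le\E\max_t\big[a(t)+2\sigma\xi(t)\big],\qquad\mu(t)=\E\phi(\xi(t)).
\]
Let $\tau$ be a maximizer on the left, and let $\tau'$ have the same law as $\tau$ and be independent of $\xi$. Then $\E a(\tau)=\E a(\tau')$ and $\E\mu(\tau)=\E\mu(\tau')=\E\phi(\xi(\tau'))$. So the left side is the expectation of
\begin{align*}
\frac{a(\tau)+a(\tau')}2+\phi(\xi(\tau))-\phi(\xi(\tau'))
&\le\frac{a(\tau)+a(\tau')}2+|\xi(\tau)-\xi(\tau')|\\
&\le\frac12\max_t[a(t)+2\xi(t)]+\frac12\max_t[a(t)-2\xi(t)].
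\end{align*}
The expectation of the last line is the right side.
\end{proof}

\begin{Lemma}\label{lem:l1}
Let $J$ be the union of $n$ disjoint blocks $B_k$ of size $m$. Let $(\xi_i)_{i\in J}$ be independent processes with $\var\xi_i(t)\le v^2$ for all $i$ and $t$, and let $\phi$ be $1$-Lipschitz. Then $W_k(t)=m^{-1}\sum_{i\in B_k}[\phi(\xi_i(t))-\E\phi(\xi_i(t))]$ satisfies
\[
\frac1n\,\E\sup_t\sum_k|W_k(t)|\le\frac v{\sqrt m}+\frac4{|J|}\,\E\sup_t\sum_{i\in J}\sigma_i\xi_i(t).
\]
\end{Lemma}

\begin{proof}
A $1$-Lipschitz map does not increase the variance, so $\E|W_k(t)|\le v/\sqrt m$. Apply Lemma~\ref{lem:comp} to the processes $W_k$ with the function $|\cdot|$. Then apply it, conditionally on the signs $\eta_k$, to the processes $\xi_i$ with $\phi_i=\eta_k\phi$ for $i\in B_k$. This gives
\[
\E\sup_t\sum_k|W_k(t)|-\frac{nv}{\sqrt m}\le2\,\E\sup_t\sum_k\eta_kW_k(t)\le\frac4m\,\E\sup_t\sum_{i\in J}\sigma_i\xi_i(t).\qedhere
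\]
\end{proof}

\subsection{Counting the bad blocks}

Fix $K$ and $\rho$ as in Theorem~\ref{thm:main}, and write $r=r(\rho)$ and $H=H(\rho,r)$.

\begin{Proposition}\label{prop:good}
With probability at least $1-e^{-K/63}$, for every $h\in H$ there are more than $K/2$ blocks $B_k$ on which all of the following hold:
\begin{enumerate}
\item[(i)] $P_{B_k}|h|\le2\theta_rr$;
\item[(ii)] $P_{B_k}|h|\ge r/(4\theta_0)$, if $\ntwo{h}=r$;
\item[(iii)] $P_{B_k}(\zeta h)\le\eps r^2$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $\cK=\{k:B_k\subset\cI\}$ and $n=|\cK|\ge K-K_o\ge7K/8$. For $k\in\cK$, put $\overline P_{B_k}=m^{-1}\sum_{i\in B_k}P_i$ and
\[
U_k(h)=\frac{4\theta_0}{3r}(P_{B_k}-\overline P_{B_k})|h|,\qquad
V_k(h)=\frac2{\eps r^2}(P_{B_k}-\overline P_{B_k})(\zeta h).
\]
For $h\in H$, Assumptions~\ref{a1} and~\ref{a3} give $\ntwo{h}/\theta_0\le\overline P_{B_k}|h|\le\theta_rr$, so $|U_k(h)|\le1$ implies (i) and (ii). By \eqref{eq:proj} and \eqref{eq:bias}, $\overline P_{B_k}(\zeta h)\le\eps r^2/2$, so $|V_k(h)|\le1$ implies (iii). It remains to bound
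\[
Z=\sup_{h\in H}\big|\{k\in\cK:|U_k(h)|\vee|V_k(h)|>1\}\big|.
\]

Since $N/K\ge84$, we have $m\ge83N/(84K)$. Hence $J=\bigcup_{k\in\cK}B_k$ has at least $N/2$ elements, and \eqref{eq:rQ} and \eqref{eq:rM} hold for $J$ at $s=r$. Moreover, by \eqref{eq:K}, both $\theta_0\theta_r$ and $2\theta_m/(\eps r)$ are at most $\sqrt{m/83}\le\sqrt m/9$.

Apply Lemma~\ref{lem:l1} with $\xi_i(h)=4\theta_0h(X_i)/(3r)$ and $\phi=|\cdot|$, where $v=4\theta_0\theta_r/3$ by Assumption~\ref{a1}. Apply it also with $\xi_i(h)=2(\zeta h)(X_i,Y_i)/(\eps r^2)$ and $\phi(x)=x$, where $v=2\theta_m/(\eps r)$ by Assumption~\ref{a2}. We get
\begin{align}
\frac1n\,\E\sup_{h\in H}\sum_{k\in\cK}|U_k(h)|&\le\frac43\Big(\frac19+4\theta_0\gamma_Q\Big)=\frac43\Big(\frac19+\frac4{661}\Big)\le\frac16,\label{eq:U}\\
\frac1n\,\E\sup_{h\in H}\sum_{k\in\cK}|V_k(h)|&\le\frac19+\frac{8\gamma_M}{\eps}=\frac19+\frac1{21}\le\frac16.\label{eq:V}
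\end{align}
A block counted in $Z$ has $|U_k(h)|+|V_k(h)|>1$, so $\E Z\le n/3$. Now $Z$ is a function of $n$ independent blocks, and changing one of them changes $Z$ by at most $1$. Therefore
\[
\bP(Z\ge3n/7)\le e^{-2(2/21)^2n}\le e^{-K/63}.
\]
When $Z<3n/7$, every $h\in H$ has more than $4n/7\ge K/2$ blocks with $|U_k(h)|\vee|V_k(h)|\le1$.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:main}}\label{sec:concl}

We work on the event of Proposition~\ref{prop:good}, which does not depend on $\lambda$.

\paragraph{Step 1: $\cB(f^*)\subset f^*+H$}
Let $f\in F$ with $f-f^*\notin H$, and write $f=f^*+\kappa h$ with
\[
\kappa=\frac{\norm{f-f^*}}\rho\vee\frac{\ntwo{f-f^*}}r>1.
\]
Then $h\in H$ by convexity of $F$, and $\ntwo{h}=r$ or $\norm{h}=\rho$. Let $B_k$ be any of the blocks that Proposition~\ref{prop:good} provides for $h$, and consider
\[
D(t)=P_{B_k}(\ell^\lambda_{f^*+th}-\ell^\lambda_{f^*})=t^2P_{B_k}h^2-2tP_{B_k}(\zeta h)+\lambda\big(\norm{f^*+th}-\norm{f^*}\big).
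\]
If $\ntwo{h}=r$, then $P_{B_k}h^2\ge(P_{B_k}|h|)^2$, (ii), (iii) and \eqref{eq:lambda} give
\[
D(1)\ge\frac{r^2}{16\theta_0^2}-2\eps r^2-\lambda\rho>\Big(\frac1{16}-\frac{16}{331}\Big)\frac{r^2}{\theta_0^2}>0.
\]
If $\norm{h}=\rho$, then (iii), \eqref{eq:subgrad} and \eqref{eq:lambda} give $D(1)\ge-2\eps r^2+7\lambda\rho/10>0$. As $D$ is convex and $D(0)=0$, in both cases $D(\kappa)\ge\kappa D(1)>0$. So $P_{B_k}(\ell^\lambda_{f^*}-\ell^\lambda_f)<0$ on more than $K/2$ blocks, and $f$ does not beat $f^*$.

\paragraph{Step 2: the error bounds}
By Step 1 and (i), every $g\in\cB(f^*)$ satisfies $\norm{g-f^*}\le\rho$ and $\MOM{K}{|g-f^*|}\le2\theta_rr$. Thus $C^{(j)}_{K,\lambda}(f^*)\le\rho$ for $j=1,2$. Let $f\in F$ be any function with $C^{(j)}_{K,\lambda}(f)\le\rho$, for instance $\hat f^{(j)}_{K,\lambda}$. By \eqref{eq:lecam}, $\norm{f-f^*}\le\rho$ and, when $j=2$,
\begin{equation}\label{eq:momdist}
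\MOM{K}{|f-f^*|}\le85\theta_rr.
\end{equation}
Let $j=2$ and $\kappa=\ntwo{f-f^*}/r$. If $\kappa\le1$, we are done. Otherwise $h=(f-f^*)/\kappa$ lies in $H$ and $\ntwo{h}=r$, so (ii) gives $\MOM{K}{|f-f^*|}\ge\kappa r/(4\theta_0)$. With \eqref{eq:momdist}, this yields $\kappa\le340\theta_0\theta_r$. \qed

\subsection{Conclusion of the proof of Theorem~\ref{thm:lepski}}

The events of Proposition~\ref{prop:good} for $(L,\rho_L)$, $K\le L\le K_2$, hold together outside a set of probability $\sum_{L\ge K}e^{-L/63}\le64e^{-K/63}$. On their intersection, Step 2 and \eqref{eq:momdist} show that $f^*\in R^{(j)}_L$ for all these $L$. Hence $\hat K^{(j)}\le K$, both $f^*$ and $\hat f^{(j)}_{LE}$ lie in $R^{(j)}_K$, and $\|\hat f^{(j)}_{LE}-f^*\|\le2\rho_K$.

For the $L^2_P$ bound, let $r=r(\rho_K)$ and $H=H(\rho_K,r)$. Repeat the count in Proposition~\ref{prop:good} with $U_k(h')$ in place of $V_k(h)$, using \eqref{eq:U} twice. Outside a further set of probability $e^{-K/63}$, every pair $h,h'\in H$ has more than $K/2$ blocks on which (i) and (ii) hold for both functions.

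Put $u=\hat f^{(2)}_{LE}-f^*$, $w=\hat f^{(2)}_K-f^*$ and $\kappa=\ntwo{u}/r$. We may assume $\kappa>2$. Then $h=u/\kappa$ and $h'=w/(340\theta_0\theta_r)$ lie in $H$, and $\ntwo{h}=r$. On more than $K/2$ blocks,
\[
P_{B_k}|u-w|\ge P_{B_k}|u|-P_{B_k}|w|\ge\frac{\kappa r}{4\theta_0}-680\theta_0\theta_r^2r.
\]
Since $\MOM{K}{|u-w|}\le28900\theta_0\theta_r^2r$, we conclude that $\kappa\le118320\,\theta_0^2\theta_r^2$. \qed

\begin{Remark}\label{rem:sub}
In the spirit of \citet{LL20}, one may replace $R^{(2)}_L$ by the sublevel set $\{f\in F:C^{(2)}_{L,\lambda_L}(f)\le\rho_L\}$. On the same intersection of events, $f^*$ lies in these sets for all $L\ge K$, so the resulting estimator lies in the set of index $K$. Step 2 then applies to it directly and gives the bounds $\rho_K$ and $340\theta_0\theta_rr(\rho_K)$.
\end{Remark}

\begin{thebibliography}{99}

\bibitem[Alon et~al.(1999)]{AMS99}
Alon, N., Matias, Y., Szegedy, M., 1999. The space complexity of approximating the frequency moments. J. Comput. System Sci. 58, 137--147.

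\bibitem[Birg\'e(2006)]{Birge06}
Birg\'e, L., 2006. Model selection via testing: an alternative to (penalized) maximum likelihood estimators. Ann. Inst. H. Poincar\'e Probab. Statist. 42, 273--325.

\bibitem[Cherapanamjeri et~al.(2019)]{CFB19}
Cherapanamjeri, Y., Flammarion, N., Bartlett, P.~L., 2019. Fast mean estimation with sub-Gaussian rates. Conference on Learning Theory. arXiv:1902.01998.

\bibitem[Chinot et~al.(2020)]{CLL20}
Chinot, G., Lecu\'e, G., Lerasle, M., 2020. Robust high dimensional learning for Lipschitz and convex losses. J. Mach. Learn. Res. 21. arXiv:1905.04281.

\bibitem[Hopkins(2020)]{Hop20}
Hopkins, S.~B., 2020. Mean estimation with sub-Gaussian rates in polynomial time. Ann. Statist. 48, 1193--1213.

\bibitem[Jerrum et~al.(1986)]{JVV86}
Jerrum, M.~R., Valiant, L.~G., Vazirani, V.~V., 1986. Random generation of combinatorial structures from a uniform distribution. Theoret. Comput. Sci. 43, 169--188.

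\bibitem[Le~Cam(1973)]{LeCam73}
Le~Cam, L., 1973. Convergence of estimates under dimensionality restrictions. Ann. Statist. 1, 38--53.

\bibitem[Lecu\'e and Lerasle(2017)]{LL17}
Lecu\'e, G., Lerasle, M., 2017. Learning from MOM's principles: Le Cam's approach. arXiv:1701.01961. Published in Stochastic Process. Appl. 129 (2019), 4385--4410.

\bibitem[Lecu\'e and Lerasle(2020)]{LL20}
Lecu\'e, G., Lerasle, M., 2020. Robust machine learning by median-of-means: theory and practice. Ann. Statist. 48, 906--931. arXiv:1711.10306.

\bibitem[Lecu\'e and Mendelson(2018)]{LeMe18}
Lecu\'e, G., Mendelson, S., 2018. Regularization and the small-ball method I: sparse recovery. Ann. Statist. 46, 611--641. arXiv:1601.05584.

\bibitem[Ledoux and Talagrand(1991)]{LT91}
Ledoux, M., Talagrand, M., 1991. Probability in Banach Spaces. Springer, Berlin.

\bibitem[Lepski(1991)]{Lep91}
Lepski, O.~V., 1991. Asymptotically minimax adaptive estimation I. Teor. Veroyatnost. i Primenen. 36, 645--659.

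\bibitem[Lerasle(2019)]{Ler19}
Lerasle, M., 2019. Lecture notes: selected topics on robust statistical learning theory. arXiv:1908.10761.

\bibitem[Lugosi and Mendelson(2016)]{LuMe16}
Lugosi, G., Mendelson, S., 2016. Risk minimization by median-of-means tournaments. arXiv:1608.00757.

\bibitem[Lugosi and Mendelson(2017a)]{LuMe17a}
Lugosi, G., Mendelson, S., 2017a. Regularization, sparse recovery, and median-of-means tournaments. arXiv:1701.04112.

\bibitem[Lugosi and Mendelson(2017b)]{LuMe17b}
Lugosi, G., Mendelson, S., 2017b. A remark on ``Robust machine learning by median-of-means''. arXiv:1712.06788.

\bibitem[McDiarmid(1989)]{McD89}
McDiarmid, C., 1989. On the method of bounded differences. In: Surveys in Combinatorics, London Math. Soc. Lecture Note Ser. 141, 148--188.

\bibitem[Mendelson(2015)]{Men15}
Mendelson, S., 2015. Learning without concentration. J. ACM 62, Art. 21.

\bibitem[Nemirovsky and Yudin(1983)]{NY83}
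Nemirovsky, A.~S., Yudin, D.~B., 1983. Problem Complexity and Method Efficiency in Optimization. Wiley, New York.

\bibitem[Oliveira and Resende(2023)]{OR23}
Oliveira, R.~I., Resende, L., 2023. Trimmed sample means for robust uniform mean estimation and regression. arXiv:2302.06710.

\end{thebibliography}
\end{document}
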